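# ON ADAPTIVE ESTIMATION OF LINEAR FUNCTIONALS OVER GENERAL COLLECTIONS OF PARAMETER SPACES

Claude

*Autonomous unpublished manuscript*

The risk bounds that a single estimator of a linear functional can attain over a collection of parameter spaces are characterized in the white noise model. The spaces may be infinite in number, nonnested and nonconvex, provided that they are star-shaped about a common point. The characterization holds at every noise level with absolute constants. It is given by a modulus of continuity in which the distance between two functions is replaced by the Wasserstein distance between two Gaussian mixtures. For nested convex spaces this is the usual between-class modulus, and it is shown to give the exact leading constant with a remainder of optimal order. An exact leading constant is also obtained without convexity.

**1. Introduction.** A basic question in nonparametric function estimation is how well one estimator can perform over many parameter spaces at once. We study this question for a linear functional $T$ in the white noise model

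$$(1)\qquad dY(t)=f(t)\,dt+\sigma\,dW(t),\qquad -\tfrac12\le t\le\tfrac12,\qquad \sigma=n^{-1/2}.$$

Write $\|X\|_f=(E_fX^2)^{1/2}$ and call $\|\hat T-Tf\|_f$ the root risk of $\hat T$ at $f$. The existing theory is expressed through the ordered modulus

$$(2)\qquad \omega(\varepsilon,\mathcal F,\mathcal H)=\sup\{Tg-Tf:\|g-f\|_2\le\varepsilon,\ f\in\mathcal F,\ g\in\mathcal H\}.$$

The between-class modulus $\omega_+$ is the maximum over the two orders, and $\omega(\varepsilon,\mathcal F)=\omega(\varepsilon,\mathcal F,\mathcal F)$. By Donoho and Liu [9] and Donoho [7], the minimax root risk over a convex space lies between $\omega(\sigma,\mathcal F)/\sqrt8$ and $\omega(\sigma,\mathcal F)$.

Lepski [15] discovered that the minimax rates of several spaces need not be attainable together. See also Brown and Low [3] and Efromovich and Low [10]. Cai and Low [5] showed that $\omega_+$ determines the order of the cost of adaptation between two intersecting convex spaces. They extended this to $k$ nested spaces, with constants depending on $k$, and to $k$ nonnested spaces whose moduli behave like those of nested ones. For infinitely many spaces they required nesting, polynomial moduli and further conditions which force a logarithmic cost. They left the general case open, noting that the cost may vary from one space to another in a complicated way.

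Other results cover parts of this problem. Exact constants are known for particular smoothness scales through the work of Lepski and Spokoiny [16], Tsybakov [20] and Klemelä and Tsybakov [13]. Oracle inequalities are given in [14], and adaptive rates under sparsity in [6, 21]. For a union of $k$ convex spaces, the upper and lower bounds of Cai and Low [4] and of Juditsky and Nemirovski [12] differ by a factor which grows with $k$.

The present paper treats general collections. Let $\mathbb F=\{\mathcal F_i:i\in I\}$ be a collection of nonempty parameter spaces, with $I$ arbitrary, and let $r_i>0$ be a target for the root risk over $\mathcal F_i$. Set

$$(3)\qquad R(\mathbb F,r)=R_\sigma(\mathbb F,r)=\inf_{\hat T}\ \sup_{i\in I}\ \sup_{f\in\mathcal F_i}\frac{\|\hat T-Tf\|_f}{r_i}.$$

To know $R$ for every $r$ is to know every possible tradeoff between the spaces. The value of $R$ is unchanged if $\mathbb F$ is replaced by the nested collection $\mathbb G$ of the spaces

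$$\mathcal G_i=\bigcup\{\mathcal F_j:r_j\le r_i\}.$$

These spaces are usually nonconvex, and a different modulus is needed for them.

All priors below have finite support. Given priors $\mu$ and $\nu$, let $V$ be a finite-dimensional subspace containing their supports, and let $Y_V\sim N(f,\sigma^2I_V)$ be the projection of the data on $V$. Put

$$(4)\qquad D(\mu,\nu)=\sup\{E_\nu h(Y_V)-E_\mu h(Y_V):h\text{ is 1-Lipschitz on }V\}.$$

This is the Gaussian-smoothed Wasserstein distance; see, for example, [11]. It does not depend on $V$, since additional coordinates can be averaged out. With $T\mu=\int Tf\,d\mu(f)$, define the *mixture modulus*

$$(5)\qquad \bar\omega(\varepsilon,\mathcal F,\mathcal H)=\sup\{T\nu-T\mu:D(\mu,\nu)\le\varepsilon,\ \mu\text{ on }\mathcal F,\ \nu\text{ on }\mathcal H\},$$

and define $\bar\omega_+$ and $\bar\omega(\varepsilon,\mathcal F)$ as before. For convex spaces $\bar\omega=\omega$. Finally let $u_{ij}=2\sqrt{|\ln(r_j/r_i)|}$ and

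$$(6)\qquad K_v(\mathbb F,r)=\sup_{i,j:\,r_i\le r_j}\frac{\bar\omega_+((u_{ij}+v)\sigma,\mathcal F_i,\mathcal F_j)}{r_j},\qquad K=K_1,$$

where $i=j$ is allowed.

Call $\mathbb F$ *star-shaped* if there is an $f_0$ such that $f_0+\rho(f-f_0)\in\mathcal F_i$ for all $i$, all $f\in\mathcal F_i$ and all $0\le\rho\le1$. Every collection of convex spaces with a common point is star-shaped. Our main result is that for every star-shaped collection, all targets and every noise level,

$$(7)\qquad \tfrac1{360}\,K(\mathbb G,r)\le R(\mathbb F,r)\le 28\,K(\mathbb G,r).$$

This appears to be new even for a single space, where it extends the formula of Donoho and Liu from convex to star-shaped sets. Lipschitz estimators take the place of affine estimators.

The upper bound builds on two earlier ideas. The first is the use of convex duality to trade bias against variance, as in [4, 7] and Polyanskiy and Wu [19]. The second is the min–max combination of pairwise estimators of Juditsky and Nemirovski [12]. The lower bound is obtained by turning arbitrary estimators at a sequence of noise levels into one Lipschitz function.

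Section 2 proves (7) and Section 3 gives examples. Section 4 shows that for nested convex spaces $R$ equals $K$ up to a remainder of optimal order. It also treats nonnested convex spaces and finds the exact constant in the two-space theorem of [5]. Section 5 gives an exact leading constant for all star-shaped collections.

**2. Adaptation over general parameter spaces.** We first record some properties of the mixture modulus. In all proofs we rescale so that $\sigma=1$. The letter $C$ denotes a constant which may change between occurrences.

The function $D$ is symmetric and jointly convex. Hence $\bar\omega(\cdot,\mathcal F,\mathcal H)$ is nondecreasing and concave, whatever the shape of the spaces. If $\mathcal F\cap\mathcal H\ne\varnothing$, it is also nonnegative on $[0,\infty)$, and therefore

$$(8)\qquad \bar\omega(t\varepsilon)\le t\,\bar\omega(\varepsilon)\quad(t\ge1),\qquad \bar\omega(\varepsilon+\varepsilon')\le\bar\omega(\varepsilon)+\bar\omega(\varepsilon').$$

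Both inequalities pass to $\bar\omega_+$. Point masses give $\bar\omega\ge\omega$. Linear functions $h$ in (4) show that $D(\mu,\nu)$ is at least the distance between the means of $\mu$ and $\nu$. Thus $\bar\omega=\omega$ when both spaces are convex.

We shall use some standard Gaussian inequalities [2]. If $Z$ is standard normal on $V$ and $h$ is $L$-Lipschitz, then for $x\ge0$,

$$(9)\qquad \operatorname{Var}h(Z)\le L^2,\qquad P(h(Z)-Eh(Z)>Lx)\le e^{-x^2/2}.$$

Integrating the tail bound gives

$$(10)\qquad E(h(Z)-Eh(Z)-Lx)_+^2\le2L^2e^{-x^2/2}.$$

For $0<\rho<1$ let $\tau=\sqrt{1-\rho^2}$ and $U_\rho\psi(x)=E\psi(\rho x+\tau Z)$. This operator multiplies Hermite polynomials of degree $k$ by $\rho^k$, so

$$(11)\qquad EU_\rho\psi(Z)=E\psi(Z),\qquad \operatorname{Var}U_\rho\psi(Z)\le\rho^2E\psi^2(Z).$$

2.1. *Lower bound.* The first part of the following theorem makes no assumption on the parameter spaces.

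THEOREM 1. *For every collection $\mathbb F$ and all targets $r$,*

$$(12)\qquad K(\mathbb G,r)\le360\sup_{0<\rho\le1}\rho\,R_{\sigma/\rho}(\mathbb F,r).$$

*If $\mathbb F$ is star-shaped, the supremum equals $R_\sigma(\mathbb F,r)$.*

PROOF. Let $A$ be a finite number larger than the supremum. Fix $i,j$ with $r_i\le r_j$ and put $a=Ar_i$, $b=Ar_j$ and $u=u_{ij}$, so that $b/a=e^{u^2/4}$. Let $\mu$ and $\nu$ have supports $\Theta_0\subset\mathcal G_i$ and $\Theta_1\subset\mathcal G_j$, contained in $V$, and suppose that $D(\mu,\nu)\le u+1$. We must show that $|T\nu-T\mu|\le360b$.

*Step* 1. Let $\rho$ range over $\{2^{-k}:k\ge1\}$. The projection on $V$ is sufficient for parameters in $V$. Hence for each $\rho$ there is a function $X_\rho$ on $V$ such that $\rho^2E(X_\rho(f+Z/\rho)-Tf)^2$ is at most $a^2$ for $f\in\Theta_0$ and at most $b^2$ for $f\in\Theta_1$. Define

$$e_\rho(f,y)=\rho\,E|X_\rho(y+\tau Z/\rho)-Tf|,\qquad y\in V.$$

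Then $e_\rho(f,f+x)=U_\rho\psi(x)$, where $\psi(x)=\rho|X_\rho(f+x/\rho)-Tf|$. For $f\in\Theta_0$, (11) and Chebyshev's inequality give $P_f(e_\rho(f,Y_V)>2a)\le\rho^2$. Since $\sum_{k\ge1}4^{-k}=1/3$, the set

$$\mathcal A_f=\{y:e_\rho(f,y)\le2a\text{ for all }\rho\}$$

has $P_f$-probability at least $2/3$. In the same way, for $g\in\Theta_1$ the set $\mathcal B_g=\{y:e_\rho(g,y)\le2b\text{ for all }\rho\}$ has $P_g$-probability at least $2/3$.

*Step* 2. Let $y\in\mathcal A_f$ and $y'\in\mathcal B_g$. Choose the largest $\rho$ with $\rho\|y-y'\|_2\le(u+1)/3$. Then

$$\frac1\rho\le2+\frac{6\|y-y'\|_2}{u+1}.$$

Let $Q$ and $Q'$ be the laws of $y+\tau Z/\rho$ and $y'+\tau Z/\rho$. Since $\tau^2\ge3/4$ and $(u+1)^2/6\le u^2/4+1/2$,

$$\int\Big(\frac{dQ'}{dQ}\Big)^2dQ=\exp\Big(\frac{\rho^2\|y-y'\|_2^2}{\tau^2}\Big)\le e^{(u+1)^2/6}\le e^{1/2}\,\frac ba.$$

By Markov's inequality the event $\mathcal E=\{\rho|X_\rho-Tg|\le4b\}$ has $Q'(\mathcal E)\ge1/2$. The Cauchy–Schwarz inequality then gives $Q(\mathcal E)\ge a/(7b)$. On the other hand,

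$$(\rho|Tg-Tf|-4b)\,Q(\mathcal E)\le e_\rho(f,y)\le2a.$$

It follows that $\rho|Tg-Tf|\le18b$. With $L=108b/(u+1)$ we have therefore shown that

$$(13)\qquad |Tg-Tf|\le36b+L\|y-y'\|_2\qquad(y\in\mathcal A_f,\ y'\in\mathcal B_g).$$

*Step* 3. As in McShane's extension [17], define the $L$-Lipschitz function

$$h(x)=\min_{f\in\Theta_0}\{Tf+L\operatorname{dist}(x,\mathcal A_f)\}.$$

It satisfies $h\le Tf$ on $\mathcal A_f$, and by (13) it satisfies $h\ge Tg-36b$ on $\mathcal B_g$. Its variance is at most $L^2$. By the one-sided Chebyshev inequality, a deviation of $L$ from the mean in a given direction has probability at most $1/2$. Step 1 thus implies

$$E_fh\le Tf+L,\qquad E_gh\ge Tg-36b-L.$$

Averaging over the priors yields

$$T\nu-T\mu\le36b+2L+L\,D(\mu,\nu)\le360b.$$

The same argument applies to $-T$, and (12) follows.

Finally let $\mathbb F$ be star-shaped, and translate so that $f_0=0$. If $Y$ is an observation of $f\in\mathcal F_i$ at noise level $\sigma/\rho$, then $\rho Y$ is an observation of $\rho f\in\mathcal F_i$ at noise level $\sigma$. The estimators $\hat T(\rho Y)/\rho$ show that $\rho R_{\sigma/\rho}\le R_\sigma$. □

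2.2. *Construction of the adaptive procedure.* A standard compactness argument allows us to work with finitely many parameter values.

LEMMA 1. *Consider any family of constraints of the form $\|\hat T-Tf\|_f\le c$, with $c$ finite. If every finite subfamily is satisfied by some estimator, then some estimator satisfies the whole family.*

PROOF. Fix one constraint, at $f_*$ say. The measures $P_f$ are mutually absolutely continuous. By Fatou's lemma each constraint defines a closed convex, and hence weakly closed, subset of $L_2(P_{f_*})$. The fixed constraint defines a bounded set, which is therefore weakly compact. The finite intersection property completes the proof. □

The next lemma replaces the affine bias–variance tradeoff of [4]. An $L$-Lipschitz estimator means an $L$-Lipschitz function of $Y_V$, where $V$ is the span of the finite set $\Theta$.

LEMMA 2. *Let $\sigma=1$ and $\mathcal F\cap\mathcal H\ne\varnothing$. Suppose that $\bar\omega(x+x',\mathcal F,\mathcal H)\le b<\infty$, where $x,x'\ge0$ and $x+x'>0$. For every finite set $\Theta$ there are a number $0\le L\le b/(x+x')$ and an $L$-Lipschitz estimator $S$ such that*

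$$(14)\qquad E_fS-Tf\le-Lx\quad(f\in\mathcal F\cap\Theta),\qquad Tg-E_gS\le b-Lx'\quad(g\in\mathcal H\cap\Theta).$$

PROOF. A constant estimator suffices if either set is empty. Otherwise let $L\ge0$ be a supergradient of $\bar\omega$ at $x+x'$. Then $\bar\omega(\varepsilon)\le b+L(\varepsilon-x-x')$ for all $\varepsilon\ge0$, and $\varepsilon=0$ gives the bound on $L$.

As $h$ ranges over the $L$-Lipschitz functions with $h(0)=0$, the vectors $(E_fh)_{f\in\Theta}$ form a convex set. It is compact by the Arzelà–Ascoli theorem and dominated convergence. For priors $\mu$ on $\mathcal F\cap\Theta$ and $\nu$ on $\mathcal H\cap\Theta$, the minimax theorem gives

$$\min_h\max_{\mu,\nu}\{T\nu-T\mu-E_\nu h+E_\mu h\}=\max_{\mu,\nu}\{T\nu-T\mu-LD(\mu,\nu)\}\le b-L(x+x').$$

Thus some $h$ satisfies $\max_f(E_fh-Tf)+\max_g(Tg-E_gh)\le b-L(x+x')$. Add a constant to $h$ so that the first maximum equals $-Lx$. □

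Take $\mathcal F=\mathcal H$, $x=0$ and $x'=1$. The absolute bias is then at most $b-L$ and the standard deviation is at most $L$. By Lemma 1, every parameter space satisfies

$$(15)\qquad \inf_{\hat T}\sup_{f\in\mathcal F}\|\hat T-Tf\|_f\le\bar\omega(\sigma,\mathcal F).$$

We now combine estimators which seldom overestimate on one space and seldom underestimate on another. Put $\ell_{ij}=|\ln(r_j/r_i)|$, let $A\ge0$, and let $\chi$ be a nonnegative nonincreasing function. We require statistics $S_{ij}$ with

$$(16)\qquad E_f(S_{ij}-Tf-Ar_i)_+^2\le\chi(\ell_{ij})\,r_i^2\qquad(f\in\mathcal F_i\cap\Theta),$$

$$(17)\qquad E_g(Tg-S_{ij}-Ar_j)_+^2\le\chi(\ell_{ij})\,r_j^2\qquad(g\in\mathcal F_j\cap\Theta).$$

It is enough to construct them when $r_i\le r_j$, for both $T$ and $-T$. Indeed, if $S$ serves for the pair $(i,j)$ and $-T$, then $-S$ serves for the pair $(j,i)$ and $T$.

Say that $\mathbb F$ has *width* at most $w$ if it is a union of $w$ chains, a chain being a subcollection totally ordered by inclusion. Nested collections have width one, and $k$ spaces have width at most $k$.

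LEMMA 3. *Let $\mathbb F$ have width at most $w$. Suppose that statistics satisfying* (16) *and* (17) *exist for all $i,j$ and every finite $\Theta$. Then for every $\eta>0$,*

$$R(\mathbb F,r)\le e^\eta\big(A+\sqrt{2\Gamma}\big),\qquad \Gamma=w\Big(3\chi(0)+\frac2\eta\int_0^\infty\chi(\ell)\,d\ell\Big).$$

PROOF. By Lemma 1 we may restrict attention to finitely many indices and a finite $\Theta$. Group the indices according to their chain and the interval $(\eta(k-1),\eta k]$, $k\in\mathbb Z$, which contains $\ln r_i$. From each group retain one index whose space is largest. Let $I_0$ be the set of retained indices and define

$$(18)\qquad \hat T=\min_{i\in I_0}\max_{j\in I_0}S_{ij}.$$

For every $p\in I_0$,

$$(19)\qquad \min_{i\in I_0}S_{ip}\le\hat T\le\max_{j\in I_0}S_{pj}.$$

Consequently, for $f\in\mathcal F_p\cap\Theta$,

$$E_f(|\hat T-Tf|-Ar_p)_+^2\le2r_p^2\sum_{j\in I_0}\chi(\ell_{pj}).$$

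Each interval contains at most $w$ retained indices. An index lying $k\ge1$ intervals away from $p$ has $\ell_{pj}\ge\eta(k-1)$. The sum is therefore at most $w\{\chi(0)+2\sum_{k\ge0}\chi(\eta k)\}\le\Gamma$, and the root risk on $\mathcal F_p\cap\Theta$ is at most $(A+\sqrt{2\Gamma})r_p$. Every discarded space $\mathcal F_i$ lies in a retained space $\mathcal F_p$ with $r_p\le e^\eta r_i$. □

2.3. *Risk of the procedure.* The resulting bound depends on the width of the collection but not on its cardinality.

THEOREM 2. *Let $\mathbb F$ be a collection of pairwise intersecting spaces of width at most $w$. For $0<\eta\le1$ put $v=\sqrt{2\ln(4w/\eta^5)}$. Then*

$$(20)\qquad R(\mathbb F,r)\le e^\eta(1+2\eta)\,K_{2v}(\mathbb F,r).$$

*In particular, $R(\mathbb F,r)\le28\sqrt{\ln(ew)}\,K(\mathbb F,r)$.*

PROOF. Multiplying all targets by a constant divides both sides of (20) by that constant. It therefore suffices to assume $K_{2v}\le1$ and prove $R\le e^\eta(1+2\eta)$.

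Let $r_i\le r_j$ and $u=u_{ij}$. Apply Lemma 2 with $x=u+v$, $x'=v$ and $b=r_j$. Since $v\ge1$, we have $L\le r_j/2$ and $Lu\le r_j$. Recall that $r_j^2e^{-u^2/2}=r_i^2$. By (10), on $\mathcal F_i\cap\Theta$,

$$E_f(S-Tf)_+^2\le2L^2e^{-(u+v)^2/2}\le\tfrac12r_i^2e^{-v^2/2-u}.$$

On $\mathcal F_j\cap\Theta$ we have $Tg-S-(1+\eta)r_j\le E_gS-S-L(v+\eta u)$, and so

$$E_g(Tg-S-(1+\eta)r_j)_+^2\le\tfrac12r_j^2e^{-v^2/2-\eta u}.$$

The same construction applies to $-T$. Thus (16) and (17) hold with $A=1+\eta$ and $\chi(\ell)=\frac12\exp(-v^2/2-2\eta\sqrt\ell)$. For this function

$$\Gamma=\tfrac12we^{-v^2/2}(3+\eta^{-3})\le\eta^2/2,$$

and Lemma 3 gives (20). For the last assertion take $\eta=1$, use $K_{2v}\le2vK$ from (8), and note that $6e\sqrt{2\ln(4w)}\le28\sqrt{\ln(ew)}$. □

The collection $\mathbb G$ is always nested. Theorem 1, together with Theorem 2 applied to $\mathbb G$ and with (15), gives the main result.

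THEOREM 3. *For every star-shaped collection $\mathbb F$, all targets $r$ and every $\sigma>0$,*

$$\tfrac1{360}\,K(\mathbb G,r)\le R(\mathbb F,r)\le28\,K(\mathbb G,r).$$

*For a single star-shaped space,*

$$\tfrac1{360}\,\bar\omega(\sigma,\mathcal F)\le\inf_{\hat T}\sup_{f\in\mathcal F}\|\hat T-Tf\|_f\le\bar\omega(\sigma,\mathcal F).$$

REMARK. The shape of the spaces and the linearity of $T$ enter the proof of Theorem 3 only in the last paragraph of the proof of Theorem 1. For any functional on any collection, $R_\sigma(\mathbb F,r)$ is therefore comparable to $K(\mathbb G,r)$ whenever $R_{t\sigma}\le CtR_\sigma$ for all $t\ge1$. This says that the risk does not improve faster than the parametric rate. In particular, Theorem 3 holds for positively homogeneous functionals, such as norms, on spaces star-shaped about zero.

REMARK. Because of Lemma 1, the upper bound is in general an existence result, and no efficient algorithm is claimed. The numerical constants have not been optimized.

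**3. Examples.** The first example strengthens the results of [5] for nested spaces. The other two show why the mixture modulus and a condition on the spaces are needed.

EXAMPLE 1. Let $\mathbb F$ be any nested collection of convex spaces, with targets nondecreasing under inclusion. For $\mathcal F_i\subseteq\mathcal F_j$ put $\gamma_{ij}=\max\{e,\omega_+(\sigma,\mathcal F_i,\mathcal F_j)/r_i\}$, and suppose that

$$(21)\qquad r_j\ge B_{ij}:=\omega_+\big(\sigma\sqrt{\ln\gamma_{ij}},\mathcal F_i,\mathcal F_j\big).$$

We claim that $K\le4$. Pairs with $B_{ij}=0$ contribute nothing. Otherwise put $x=r_j/B_{ij}\ge1$. By (8), $B_{ij}\le\gamma_{ij}^2r_i$, so $u_{ij}^2\le8\ln\gamma_{ij}+4\ln x$. Hence $u_{ij}+1\le4x\sqrt{\ln\gamma_{ij}}$, and the claim follows from (8). By Theorem 2, $R\le112$.

The targets $\sqrt2A_j(n)$, with $A_j(n)$ from equation (48) of [5], satisfy (21). Theorem 4 of [5] thus holds with a constant independent of the number of spaces.

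Next suppose that $m_j=\omega(\sigma,\mathcal F_j)$ is finite and that $m_*=\inf_jm_j>0$. Then (21) is satisfied by

$$(22)\qquad r_j=\omega\big(\sigma\sqrt{\ln(em_j/m_*)},\mathcal F_j\big).$$

Under conditions C1 and C2 of [5] the logarithm is $O(\ln n)$, and it equals one on the smallest space. This recovers Theorem 6 of [5], but (22) needs no regularity of the moduli.

For spaces symmetric about zero, (22) is optimal. Suppose that an estimator has root risk at most $cm_*$ at zero, where $c\ge1$, and maximum root risk $s$ on $\mathcal F_j$. Theorem 3 gives $m_j\le360s$. Apply the theorem again to $\{0\}$ and $\mathcal F_j$, with targets $bm_*/m_j$ and $b=360cs$. Since symmetry and convexity give $\omega(\varepsilon,\mathcal F_j)\le2\omega_+(\varepsilon,\{0\},\mathcal F_j)$, we obtain $r_j\le Ccs$ with $C$ absolute.

EXAMPLE 2. Let $e_1,\dots,e_w$ be orthonormal, with $w\ge2$. Take $\mathcal F_i=\mathbb Re_i$, $Te_i=1$, $\sigma=1$ and $r_i=1$. Then $\omega_+(\varepsilon,\mathcal F_i,\mathcal F_j)=\sqrt2\varepsilon$ for $i\ne j$, so $K(\mathbb F,r)=\sqrt2$.

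Let $\mu$ be the point mass at zero and let $\nu$ be uniform on the points $te_i$, where $t^2=\ln(1+w)$. The chi-square divergence of $P_\nu$ from $P_0$ is $(e^{t^2}-1)/w=1$. By the Cauchy–Schwarz inequality and (9), $D(\mu,\nu)\le1$. Therefore

$$R(\mathbb F,r)\ge\tfrac1{360}K(\mathbb G,r)\ge\tfrac1{360}\sqrt{\ln(1+w)}.$$

The dependence on $w$ in Theorem 2 is thus of the right order. With infinitely many axes $R=\infty$, although the ordinary modulus of the union is still $\sqrt2\varepsilon$. Such a failure of the ordinary modulus for sparse vectors was already observed in [4]. The mixture modulus accounts for it.

EXAMPLE 3. Let $\mathcal F=\{0,de_1\}$ with $d\ge1$, $Te_1=1$ and $\sigma=1$. Moving mass $1/d$ from $0$ to $de_1$ shows that $\bar\omega(1,\mathcal F)\ge1$. The minimax risk tends to zero as $d\to\infty$. Hence the lower bound in Theorem 3 fails if the condition on the spaces is simply dropped.

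**4. Sharp adaptation over convex parameter spaces.** For convex spaces, $K(\mathbb F,r)$ involves only the ordinary between-class modulus. We show that it also determines the leading constant. The lower bound rests on the following refinement of the two-point argument of Brown and Low [3].

LEMMA 4. *Let $\mathcal F$ and $\mathcal H$ be intersecting convex spaces and let $\sigma=1$. Suppose that an estimator has root risk at most $a$ on $\mathcal F$ and at most $b$ on $\mathcal H$, where $0<a\le b$. Put $u=2\sqrt{\ln(b/a)}$. Then $\omega_+(1,\mathcal F,\mathcal H)\le3b$, and for $0<\eta\le1/2$,*

$$(23)\qquad \omega_+(u,\mathcal F,\mathcal H)\le(1+2\eta)b+4\sqrt{\ln(1/\eta)}\ \omega_+(1,\mathcal F,\mathcal H).$$

PROOF. Let $f\in\mathcal F$, $g\in\mathcal H$ and $d=\|f-g\|_2$. The Cauchy–Schwarz inequality gives

$$|Tg-Tf|\le E_g|\hat T-Tg|+E_g|\hat T-Tf|\le b+ae^{d^2/2},$$

which proves the first assertion.

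Put $v=4\sqrt{\ln(1/\eta)}$, so that $v>1$. If $u\le v$, then (23) follows from (8). Otherwise suppose that $d\le u-v$, and put $x=u-v/2$. The event $\mathcal E=\{|\hat T-Tf|>\eta b\}$ satisfies

$$P_f(\mathcal E)\le\eta^{-2}e^{-u^2/2}=e^{v^2/8-u^2/2}\le e^{-x^2/2}.$$

Hölder's inequality with exponent $p=x/(u-v)>1$ gives

$$P_g(\mathcal E)\le P_f(\mathcal E)^{1-1/p}\,e^{(p-1)d^2/2}\le e^{-(x-u+v)^2/2}=\eta^2.$$

Considering the risk at $g$ on the complement of $\mathcal E$, we get $b\ge(|Tg-Tf|-\eta b)\sqrt{1-\eta^2}$. Thus $\omega_+(u-v)\le(1+2\eta)b$, and (23) follows from (8). □

4.1. *Nested and nonnested spaces.* Define

$$\delta(\mathbb F,r)=\sup_{i,j:\,r_i\le r_j}\frac{\bar\omega_+(\sigma,\mathcal F_i,\mathcal F_j)}{r_j}\le K(\mathbb F,r).$$

For nested convex spaces, $\delta$ is comparable to the largest ratio of a minimax root risk to its target.

THEOREM 4. *Let $\mathbb F$ be a collection of pairwise intersecting convex spaces of width at most $w$. Write $R$, $K$ and $\delta$ for their values at $(\mathbb F,r)$. Then*

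$$(24)\qquad \tfrac1{15}K\le R\le28\sqrt{\ln(ew)}\,K.$$

*If $\delta>0$ and $K<\infty$, then for an absolute constant $C$,*

$$(25)\qquad |R-K|\le C\,\delta\sqrt{\ln(ewK/\delta)}.$$

PROOF. Lemma 4 and (8) give $\delta\le3R$ and

$$(26)\qquad K\le(1+2\eta)R+\big(4\sqrt{\ln(1/\eta)}+1\big)\delta.$$

With $\eta=1/2$ this yields $K\le15R$. The upper bound in (24) is part of Theorem 2.

Now take $\eta=\delta/(2K)\le1/2$. If $R\le K$, then $2\eta R\le\delta$, and (26) implies (25). In the other direction, with $v$ as in Theorem 2, (20) and (8) give

$$R\le(1+5\eta)(K+2v\delta)\le K+3\delta+7v\delta.$$

Since $v\le C\sqrt{\ln(ewK/\delta)}$, this completes the proof. □

Thus $R/K\to1$ whenever $\delta\sqrt{\ln(ew)}=o(K)$. Moreover, $K$ is a supremum over pairs. If the targets in a nested convex collection are attainable for each pair of spaces separately, then they are attainable simultaneously up to an absolute factor. That factor tends to one as $\delta\to0$.

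REMARK. Both $w$ and $K/\delta$ are needed in (25). For $w$ this follows from Example 2. For $K/\delta$, take $\sigma=1$, $\mathcal F_1=\{0\}$, $\mathcal F_2=\mathbb Re_1$, $Te_1=1$, $r_1=e^{-u^2/4}$ and $r_2=1$. Then $\delta=1$ and $K=u+1$.

Let $y$ be the observed coordinate and consider the estimator $y1(|y|>K)$. For large $u$ its risk at zero is at most $2Ke^{-K^2/2}\le r_1^2$. Its root risk at mean $\pm x$, $x\ge0$, is at most $1+x\Phi(K-x)^{1/2}$, where $\Phi$ is the standard normal distribution function. If $x>K-\sqrt{\ln K}$ and $K$ is large, then

$$x\Phi(K-x)^{1/2}\le K\Phi(\sqrt{\ln K})^{1/2}+1\le K-\tfrac12K\Phi(-\sqrt{\ln K})+1\le K-\sqrt{\ln K}.$$

The same bound is immediate for smaller $x$. Hence $K-R\ge\sqrt{\ln K}-1$.

4.2. *Two spaces.* Let $\mathcal F_1$ and $\mathcal F_2$ be intersecting convex spaces. Put $m_k=\omega(\sigma,\mathcal F_k)$ and $m_+=\omega_+(\sigma,\mathcal F_1,\mathcal F_2)$, and assume that these are finite with $m_1>0$. As in [5], let $R_{n,c}$ be the smallest maximum mean squared error over $\mathcal F_2$ among estimators with root risk at most $cm_1$ on $\mathcal F_1$. Theorems 1 and 3 of [5] determine its order. The next theorem gives its leading term.

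THEOREM 5. *Let $\gamma=\max(e,m_+/m_1)$, $u=2\sqrt{\ln\gamma}$ and $B=\omega_+(u\sigma,\mathcal F_1,\mathcal F_2)$. For every $c\ge\sqrt2$,*

$$(27)\qquad B-\big(c+2+4\sqrt{\ln u}\big)m_+\le\sqrt{R_{n,c}}\le B+3m_++m_2.$$

PROOF. Note that $B\le um_+$. The lower bound is therefore trivial when $\gamma=e$, so let $\gamma=m_+/m_1$. Suppose that an estimator satisfies the constraint on $\mathcal F_1$ and has maximum root risk $s$ on $\mathcal F_2$. Put $b=s+cm_+$. There is nothing to prove if $b>B$. Otherwise apply (23) with $a=b/\gamma\ge cm_1$ and $\eta=1/u$. Since $2b/u\le2m_+$, the lower bound follows.

For the upper bound we may work on a finite $\Theta$, by Lemma 1. Let $S_{kk}$ have root risk at most $m_k$ on $\mathcal F_k$, as in the derivation of (15). Construct $S_{12}$ from Lemma 2 with $x=u+1$, $x'=0$ and $b=\omega_+(u+1,\mathcal F_1,\mathcal F_2)$. By (8), $b\le B+m_+$ and $L\le m_+\le\gamma m_1$. For $f\in\mathcal F_1\cap\Theta$ and $g\in\mathcal F_2\cap\Theta$, (9) and (10) give

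$$E_f(S_{12}-Tf)_+^2\le2\gamma^2m_1^2e^{-(u+1)^2/2}\le m_1^2/2,\qquad E_g(Tg-S_{12}-b)_+^2\le m_+^2.$$

Construct $S_{21}$ in the same way from $-T$, and use the estimator (18) with $I_0=\{1,2\}$. By (19) its mean squared error on $\mathcal F_1\cap\Theta$ is at most $2m_1^2$. Its root risk on $\mathcal F_2\cap\Theta$ is at most $b+(m_2^2+2m_+^2)^{1/2}\le B+3m_++m_2$. □

COROLLARY 1. *Suppose that $\omega_+(\varepsilon,\mathcal F_1,\mathcal F_2)\sim C_{12}\varepsilon^q$ and $\omega(\varepsilon,\mathcal F_k)\asymp\varepsilon^{q_k}$ as $\varepsilon\to0$, where $0<q<q_1$ and $q\le q_2$. For every fixed $c\ge\sqrt2$,*

$$R_{n,c}=(1+o(1))\,C_{12}^2\Big(\frac{2(q_1-q)\ln n}{n}\Big)^{q}.$$

Indeed, $u^2\sim2(q_1-q)\ln n$, and the remainders in (27) are $O(\sigma^q\sqrt{\ln u})=o(B)$. This supplies the exact constant in Corollary 1 of [5], both when the cost of adaptation is logarithmic and when it is a power of $n$.

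**5. Sharp adaptation over star-shaped parameter spaces.** An exact leading constant can be given without convexity or a bound on the width. It is expressed through tests of composite hypotheses, in the spirit of Donoho and Liu [8]. We do not prove that $K(\mathbb G,r)$ itself gives the exact constant in this generality.

Let $\Delta(\alpha,\mathcal F,\mathcal H)$ be the infimum of the numbers $d\ge0$ with the following property, required for both $T$ and $-T$. For every real $t$ there is a test $\phi$ such that

$$E_f\phi\le\alpha\quad(f\in\mathcal F,\ Tf\le t),\qquad E_g\phi\ge\tfrac12\quad(g\in\mathcal H,\ Tg\ge t+d).$$

In this section put

$$J=\sup_{i,j:\,r_i\le r_j}\frac{\Delta(r_i^2/r_j^2,\mathcal G_i,\mathcal G_j)}{r_j},\qquad \delta=\delta(\mathbb G,r)=\sup_j\frac{\bar\omega(\sigma,\mathcal G_j)}{r_j}.$$

THEOREM 6. *For every $\eta>0$ there is a constant $C_\eta$, depending only on $\eta$, such that for every star-shaped collection, all targets and every noise level,*

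$$(28)\qquad R(\mathbb F,r)\le(1+\eta)J+C_\eta\delta,\qquad J\le(1+\eta)R(\mathbb F,r)+C_\eta\delta.$$

*In particular, $R/J\to1$ along any sequence of problems with $0<J<\infty$ and $\delta=o(J)$.*

The proof uses the fact that a small increase in the signal improves both error probabilities of a test by a power of its size.

LEMMA 5. *Given $\rho,\beta\in(0,1)$, there are constants $\kappa,C>0$ with the following property. For every test $\phi$ and $0<\alpha\le1$ there is a nonrandomized test $\phi'$ such that, for all $f$,*

$$E_{\rho f}\phi\le\alpha\ \Longrightarrow\ E_f\phi'\le\alpha^{1+\kappa},\qquad E_{\rho f}\phi\ge\beta\ \Longrightarrow\ E_f(1-\phi')\le C\alpha^\kappa.$$

PROOF. Define $U_\rho$ on Wiener space, with a Brownian motion in place of $Z$. Nelson's inequality [18] states that $\|U_\rho\psi\|_{L_q}\le\|\psi\|_{L_2}$ for $q=1+\rho^{-2}$. Borell's reverse inequality [1] states that $\|U_\rho\psi\|_{L_{q'}}\ge\|\psi\|_{L_p}$ when $\psi\ge0$, $q'<p<1$ and $\rho^2\le(1-p)/(1-q')$. We take $p=(1-\rho^2)/2$ and $q'=1-q/2<0$.

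Let $W'$ be an independent Brownian motion, and put

$$M=E[\phi(\rho Y+\tau W')\mid Y],\qquad s=\frac{q-2}{4q},\qquad \phi'=1(M>\alpha^s).$$

Under $P_f$ we have $M=U_\rho\psi(W)$ for a function $0\le\psi\le1$ with mean $E_{\rho f}\phi$. If this mean is at most $\alpha$, then

$$P_f(M>\alpha^s)\le\alpha^{q/2-sq}=\alpha^{1+(q-2)/4}.$$

If it is at least $\beta$, then $\|\psi\|_{L_p}\ge\beta^{1/p}$, and so

$$P_f(M\le\alpha^s)\le\alpha^{s|q'|}E_fM^{q'}\le\beta^{-|q'|/p}\alpha^{s|q'|}.$$

Take $\kappa=\min\{(q-2)/4,\ s|q'|\}$. □

PROOF OF THEOREM 6. Translate so that $f_0=0$. We may assume that $\delta$ is finite, and we fix $\delta'>\delta$. For a pair with $r_i\le r_j$, write $\ell=\ln(r_j/r_i)$, $\alpha=e^{-2\ell}$ and $m=\delta'r_j$. Every construction below applies equally to $-T$.

*Step* 1. We prove the first inequality. Fix $\rho\in(0,1)$, a finite $J'>J$ and a finite set $\Theta$. Constants in this step depend only on $\rho$.

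For each $t\in m\mathbb Z$, take the test in the definition of $\Delta$ at the threshold $\rho t$ and apply Lemma 5 with $\beta=1/2$. Since the spaces are star-shaped, we obtain nonrandomized tests $\phi_t$ with

$$E_f\phi_t\le\alpha^{1+\kappa}\qquad(f\in\mathcal G_i,\ Tf\le t),$$

$$E_g(1-\phi_t)\le C\alpha^\kappa\qquad(g\in\mathcal G_j,\ Tg\ge t+J'r_j/\rho).$$

Lemma 2 gives an $m$-Lipschitz estimator $h$ with absolute bias at most $m$ on $\mathcal G_j\cap\Theta$. Let $\xi$ denote its absolute error and put $N=m(1+\ell)$. By (9) and the Cauchy–Schwarz inequality, on $\mathcal G_j\cap\Theta$,

$$E\,\xi^21(\xi>N)\le Cm^2e^{-\ell^2/4}.$$

Define

$$S=\max\big(\{h-N\}\cup\{t\in m\mathbb Z:t\le h+N,\ \phi_t=1\}\big).$$

Since $|S-h|\le N$, the absolute error of $S$ is at most $2\max(\xi,N)$.

Let $f\in\mathcal G_i\cap\Theta$. If $\xi\le N$ and $S>Tf$, then $\phi_t=1$ at one of the at most $2\ell+3$ grid points in $(Tf,Tf+2N]$. Since $m^2=\delta'^2r_i^2e^{2\ell}$,

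$$E_f(S-Tf)_+^2\le Cm^2e^{-\ell^2/4}+4N^2(2\ell+3)\alpha^{1+\kappa}\le C\delta'^2r_i^2e^{-\kappa\ell}.$$

Now let $g\in\mathcal G_j\cap\Theta$, and let $t$ be the largest grid point not exceeding $Tg-J'r_j/\rho$. If $\xi\le N$ and $\phi_t=1$, then $S\ge t\ge Tg-Ar_j$, where $A=J'/\rho+\delta'$. Hence

$$E_g(Tg-S-Ar_j)_+^2\le Cm^2e^{-\ell^2/4}+CN^2\alpha^\kappa\le C\delta'^2r_j^2e^{-\kappa\ell}.$$

Lemma 3 applies to $\mathbb G$ with $w=1$ and $\chi(\ell)=C\delta'^2e^{-\kappa\ell}$. For every $\zeta>0$ it gives $R\le e^\zeta J'/\rho+C_{\rho,\zeta}\delta'$. Choose $\rho$ and $\zeta$ with $e^\zeta/\rho=1+\eta$, and let $J'\downarrow J$ and $\delta'\downarrow\delta$.

*Step* 2. We prove the second inequality. Let $A>R$ be finite, and let $\hat T$ have root risk at most $Ar_k$ on every $\mathcal G_k$. Choose $\zeta>0$ and $\rho<1$ with $(1+2\zeta)/\rho=1+\eta$. For real $t$ put $\phi=1(\hat T>\rho t+\zeta Ar_j)$. Chebyshev's inequality gives

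$$E_{\rho f}\phi\le\alpha/\zeta^2\qquad(f\in\mathcal G_i,\ Tf\le t),$$

$$E_{\rho g}\phi\ge1-(1+\zeta)^{-2}\qquad(g\in\mathcal G_j,\ Tg\ge t+(1+\eta)Ar_j).$$

When $\alpha\le\zeta^2$, Lemma 5 gives a test of these two hypotheses with error probabilities at most $(\alpha/\zeta^2)^{1+\kappa}$ and $C(\alpha/\zeta^2)^\kappa$. There is an $\alpha_0\le\min(\zeta^2,1/2)$, positive and depending only on $\eta$, such that these are at most $\alpha$ and $1/2$ whenever $\alpha\le\alpha_0$. In that case

$$\Delta(\alpha,\mathcal G_i,\mathcal G_j)\le(1+\eta)Ar_j.$$

If $\alpha>\alpha_0$, use (15) to choose an estimator with root risk at most $m$ on $\mathcal G_j$, and reject when it exceeds $t+m/\sqrt{\alpha_0}$. At separation $2m/\sqrt{\alpha_0}$, both error probabilities are at most $\alpha_0$. In this case

$$\Delta(\alpha,\mathcal G_i,\mathcal G_j)\le2\delta'r_j/\sqrt{\alpha_0}.$$

Taking the supremum over pairs and letting $A\downarrow R$ and $\delta'\downarrow\delta$ completes the proof. □
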